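# A short count of the congruence subgroups of the modular group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldfeld, Lubotzky and Pyber showed that the number of congruence subgroups of index at most $n$ in $SL_2(\mathbb Z)$ is $n^{(\gamma+o(1))\log n/\log\log n}$, with $\gamma=(3-2\sqrt2)/4$. We give a short proof. The only substantial results quoted are the Bombieri–Vinogradov theorem and Dickson's list of the subgroups of $SL_2(\mathbb F_p)$. The extremal problem on abelian groups behind the upper bound is solved, in full generality, by completing a square.

## §0. Introduction

Let $\Gamma=SL_2(\mathbb Z)$, and let $\Gamma(m)$ be the kernel of the surjection $\Gamma\to SL_2(\mathbb Z/m\mathbb Z)$. The congruence subgroups of $\Gamma$ are those containing some $\Gamma(m)$. Write $C_n(\Gamma)$ for the number of them with index at most $n$, and put
$$\ell(n)=\frac{\log n}{\log\log n},\qquad \lambda(n)=\frac{(\log n)^2}{\log\log n}.$$

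Lubotzky [Lu] found that $\log C_n(\Gamma)$ has order of magnitude $\lambda(n)$, using the generalized Riemann hypothesis for the lower bound. He asked whether the ratio converges. Goldfeld, Lubotzky and Pyber [GLP, Theorem 2] gave an unconditional answer.

**Theorem 1.** $\displaystyle \lim_{n\to\infty}\frac{\log C_n(\Gamma)}{\lambda(n)}=\frac{3-2\sqrt2}{4}.$

Their upper bound rests on the case $R=1$ of the next result [GLP, Theorem 5]. Lubotzky and Nikolov [LN] use the general case for other arithmetic groups. Here $s_r(A)$ is the number of subgroups of index at most $r$ in $A$.

**Theorem 2.** *Fix a real number $R\ge1$ and an integer $d\ge1$, and put $\rho=\sqrt{R(R+1)}-R$. Let $A=\prod_{i=1}^t\mathbb Z/x_i\mathbb Z$, where no value occurs more than $d$ times among the positive integers $x_i$. If $r\ge1$ and $r|A|^R\le n$, then*
$$\log s_r(A)\le\Big(\frac{\rho^2}{4R^2}+o(1)\Big)\lambda(n)$$
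*as $n\to\infty$, uniformly in $A$ and $r$.*

We prove both theorems without using any result of [GLP] or [LN]. The extensions to number fields in those papers are not treated here.

The plan is that of [GLP]: subgroups of a Borel subgroup give the lower bound, and the upper bound is reduced to abelian groups. From [GLP, §7] we also take the idea of isolating the "essential" prime powers and applying the divisor bound to them. As in [LN], we begin the reduction by fixing the projections of a subgroup. The simplifications are as follows.

**(a)** In [GLP], Theorem 2 is obtained from an exact formula for the number of subgroups, an exchange argument describing extremal sequences, the replacement of every prime by $2$, a second use of the exchange argument, and an optimization in two variables. We use a crude count of homomorphisms and the identity (4.2). No extremal configuration has to be found.

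**(b)** The reduction in [GLP, §5] treats congruence kernels, full factors, exceptional subgroups, unipotent radicals and dihedral subgroups one after another. It quotes a bound for supplements to solvable normal subgroups and a lemma of Gaschütz. Here one commutator subgroup and one count of cocycles cover all five cases, and neither quoted result is needed.

**(c)** For the lower bound we average over all moduli in a dyadic interval and write down the subgroups as graphs. This replaces the theory of Bombieri sets in [GLP, §2].

After the preliminaries in §1, the lower bound is proved in §2. The reduction to abelian groups occupies §3, and Theorem 2 is proved in §4. In §5 we conclude.

## §1. Preliminaries and notation

We write $Y'$ for the derived subgroup of a group $Y$. A $p$-element is an element of $p$-power order. The letters $\Lambda,\phi,\tau$ denote the von Mangoldt, Euler and divisor functions. We use the elementary bound $\tau(v)=O_\delta(v^\delta)$, valid for every $\delta>0$. Following [GLP], we call a quantity *small* if it is at most $e^{o(\lambda(n))}$, uniformly in all choices made.

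These are the two theorems that we quote.

**The Bombieri–Vinogradov theorem** (see [Da, Chapter 28]). *Let $\psi(x;q)$ be the sum of $\Lambda(j)$ over $j\le x$ with $j\equiv1\pmod q$. For fixed $0<\theta<\frac12$,*
$$\sum_{q\le x^\theta}\Big|\psi(x;q)-\frac{x}{\phi(q)}\Big|=o(x).\tag{1.1}$$

**Dickson's theorem** ([Di]; see [Su, Chapter 3, §6]). *For a prime $p$, every subgroup $L$ of $SL_2(\mathbb F_p)$ satisfies one of the following:*

* **(i)** *$L=SL_2(\mathbb F_p)$;*
* **(ii)** *$L$ is conjugate to a group of upper triangular matrices;*
* **(iii)** *$L$ has a cyclic subgroup of index at most $2$ whose order divides $p-1$ or $p+1$;*
* **(iv)** *$|L|$ divides $240$.*

The next two lemmas are weak forms of known facts; see [Lu], [LS] for the first and [DDMS] for the second. We include the classical matrix computations that prove them.

**Lemma 1.1.** *A congruence subgroup $H$ of index at most $n$ contains $\Gamma(m)$ for some $m\le n^2$.*

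*Proof.* Put $u(z)=\begin{pmatrix}1&z\\0&1\end{pmatrix}$ and $v(z)=\begin{pmatrix}1&0\\z&1\end{pmatrix}$. There are $1\le a,b\le n$ with $u(a),v(b)\in H$. Let $m=ab$, and choose $M$ with $\Gamma(M)\le H$.

Consider a factor $SL_2(\mathcal R)$ of $SL_2(\mathbb Z/M\mathbb Z)$, where $\mathcal R=\mathbb Z/p^k\mathbb Z$ and $p^k\,\|\,M$. By the Chinese remainder theorem, the image of $H$ contains the subgroup $E=\langle u(a\mathcal R),v(b\mathcal R)\rangle$ of this factor. It suffices to show that $E$ contains every $g\in SL_2(\mathcal R)$ with $g\equiv I\pmod{m\mathcal R}$.

If $p\nmid m$, then $E=SL_2(\mathcal R)$. Suppose that $p\mid m$. A matrix of determinant $1$ whose upper left entry is a unit factors as
$$\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}=v(\gamma/\alpha)\begin{pmatrix}\alpha&0\\0&\alpha^{-1}\end{pmatrix}u(\beta/\alpha).$$
Applied to $u(az)v(b)=\begin{pmatrix}1+mz&az\\ b&1\end{pmatrix}$, this shows that $\operatorname{diag}(\alpha,\alpha^{-1})\in E$ for every $\alpha\in1+m\mathcal R$. Hence all three factors of $g$ lie in $E$. ∎

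**Lemma 1.2.** *Every subgroup $Y$ of $SL_2(\mathbb Z/p^k\mathbb Z)$ is generated by $14$ elements.*

*Proof.* Let $Y_j$ consist of the elements of $Y$ congruent to $I$ modulo $p^j$. By Dickson's theorem, $Y/Y_1$ needs at most $6$ generators. For $1\le j<k$, the map $I+p^jZ\mapsto Z\bmod p$ identifies $Y_j/Y_{j+1}$ with a subspace $V_j$ of $M_2(\mathbb F_p)$. So $Y_1/Y_2$ needs at most $4$ generators, and we may assume $k\ge3$.

For $j\ge2$ we have $(I+p^jZ)^p\equiv I+p^{j+1}Z\pmod{p^{j+2}}$. Hence $V_2\subseteq\dots\subseteq V_{k-1}$. Take a basis of $V_{k-1}$ adapted to this chain, and lift each basis vector to $Y_j$ for the first $j$ at which it appears. Powers of these lifts generate every $Y_j/Y_{j+1}$ with $j\ge2$. So the lifts, at most $4$ in number, generate $Y_2$. ∎

## §2. Proof of the lower bound

In this section $\rho=\sqrt2-1$. Thus
$$\rho<\tfrac12,\qquad \rho^2=3-2\sqrt2,\qquad 1+\rho^2=2(1-\rho).$$
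Given a large $n$, define $x$ by $x^{1-\rho}=2\log n$. Then $(1-\rho)\log x\sim\log\log n$.

Let $Q=\lfloor x^\rho\rfloor$. Since $\sum_{Q<q\le2Q}1/\phi(q)\ge\frac12$, it follows from (1.1) that some integer $q\in(Q,2Q]$ satisfies
$$\psi(x;q)\ge\big(\tfrac12-o(1)\big)\frac xQ=(1-o(1))\log n.$$
Proper prime powers contribute $O(\sqrt x\log x)=o(\log n)$. So there are at least $(1-\rho-o(1))\ell(n)$ primes $p\le x$ with $p\equiv1\pmod q$.

Fix $0<\varepsilon<1$. Choose $t=\lfloor(1-\varepsilon)\ell(n)/2\rfloor$ of these primes, let $P$ be their product, and put $k=\lfloor\rho t\rfloor$. The group $\Gamma_0(P)$ of matrices in $\Gamma$ that are upper triangular modulo $P$ has index $\prod_{p\mid P}(p+1)$. The upper left entry maps $\Gamma_0(P)/\Gamma(P)$ onto $\prod_{p\mid P}\mathbb F_p^\times$, which in turn maps onto $(\mathbb Z/q\mathbb Z)^t$.

The graphs of the homomorphisms $(\mathbb Z/q\mathbb Z)^{t-k}\to(\mathbb Z/q\mathbb Z)^k$ are $q^{k(t-k)}$ distinct subgroups of index $q^k$ in this last group. Their preimages are congruence subgroups. The logarithm of their index in $\Gamma$ is at most
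$$t\log(x+1)+k\log q\sim(1+\rho^2)\,t\log x\sim2t\log\log n\sim(1-\varepsilon)\log n.$$
For all large $n$ they are therefore counted by $C_n(\Gamma)$, and
$$\log C_n(\Gamma)\ge k(t-k)\log q\sim\rho^2(1-\rho)\,t^2\log x\sim(1-\varepsilon)^2\frac{\rho^2}{4}\lambda(n).$$
Letting $\varepsilon\to0$, we obtain
$$\liminf_{n\to\infty}\frac{\log C_n(\Gamma)}{\lambda(n)}\ge\frac{3-2\sqrt2}{4}.\tag{2.1}$$

## §3. From congruence subgroups to abelian groups

By Lemma 1.1, at the cost of a factor $n^2$ we may fix $m\le n^2$ and count the subgroups $H$ of index at most $n$ in
$$G=SL_2(\mathbb Z/m\mathbb Z)=\prod_{p\mid m}G_p,\qquad G_p=SL_2(\mathbb Z/p^{k_p}\mathbb Z).$$
Note that $|G|\le n^6$.

We may also assume that all primes dividing $m$ are at least $7$. Indeed, the intersection of $H$ with $\prod_{p\ge7}G_p$ has index at most $n$ in that product. The quotient of $H$ by this intersection embeds in $\prod_{p\le5}G_p$, so it is generated by $42$ elements by Lemma 1.2. Each intersection therefore comes from at most $|G|^{42}$ groups $H$, a small number.

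Let $\omega$ be the largest integer with $\omega!\le n^2$, and put $z=480^{\omega}$. Then $m$ has at most $\omega$ prime factors, and
$$\omega=O(\ell(n)),\qquad z=n^{o(1)},\qquad z^{O(\omega)}=e^{O(\ell(n)^2)}\ \text{ is small}.\tag{3.1}$$

For any group $Y$, let $Y^*$ be the normal subgroup generated by all $240$th powers. Like the derived subgroup, this construction commutes with surjective homomorphisms.

**Lemma 3.1.** *Let $p\ge7$, $Y_p\le G_p$ and $X_p=Y_p^*$. Write $X_p/X_p'=T_p\times W_p$, where $W_p$ is the Sylow $p$-subgroup. Then:*

* **(a)** *$|Y_p:X_p|\le480$;*
* **(b)** *$X_p'$ is generated by $p$-elements;*
* **(c)** *either $T_p=1$, or $T_p$ is cyclic of order dividing some $x_p\in\{p-1,p+1\}$ with $x_p\le|G_p:X_p|$.*

*Proof.* Let $L$ be the image of $Y_p$ in $SL_2(\mathbb F_p)$. The kernel of $Y_p\to L$ is a $p$-group. It lies in $X_p$, since every $p$-element is a $240$th power. Thus $X_p$ is the full preimage of $L^*$ in $Y_p$, and $T_p$ is the largest abelian quotient of $L^*$ of order prime to $p$.

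In case (i) of Dickson's theorem, $L$ is perfect and generated by $p$-elements. So $L^*=(L^*)'=L$, which gives (a), (b) and $T_p=1$.

In case (ii), $L$ has a normal subgroup $U$ of order $1$ or $p$, with $L/U$ cyclic of order dividing $p-1$, and $U\le L^*$. In case (iii), $C^*\le L^*\le C$ for the given cyclic subgroup $C$. In case (iv), $L^*=1$.

In each of these three cases $|L:L^*|\le480$, and $L^*$ has a normal $p$-subgroup with cyclic quotient of order dividing $p-1$ or $p+1$. In particular $X_p'$ is a $p$-group. Finally $|L^*|\le p(p-1)$, so $|G_p:X_p|\ge|SL_2(\mathbb F_p):L^*|\ge p+1$. ∎

Now let $Y_p$ be the projection of $H$ to $G_p$. By Lemma 1.2 there are at most $|G|^{14}$ possible families $(Y_p)$, so we fix one. With the notation of Lemma 3.1, put
$$Y=\prod_pY_p,\qquad X=\prod_pX_p,\qquad T=\prod_pT_p,\qquad W=\prod_pW_p.$$
Then $H\le Y$, the subgroup $X$ is normal in $Y$ of index at most $z$, and $X/X'=T\times W$.

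The next lemma is an elementary instance of an independence argument familiar from Galois representations; compare [Se, §§7–8].

**Lemma 3.2.** *$H$ contains $X'$.*

*Proof.* The subgroup $D=(H^*)'$ of $H$ has projection $X_p'$ in each $G_p$. We show that $X_p'\le D$, by downward induction on $p$.

Let $g\in X_p'$ be a $p$-element, and lift it to $h\in D$. By the induction hypothesis, we can arrange that $h$ has trivial coordinates at all primes larger than $p$. For a prime $q$ with $7\le q<p$ we have $q+1<p$, so $|G_q|=q^{3k_q-2}(q-1)(q+1)$ is prime to $p$. A suitable power of $h$ therefore has coordinate $g$ at $p$ and is trivial elsewhere. Now apply Lemma 3.1(b). ∎

The following lemma takes the place of [GLP, Proposition 5.6]. It uses the standard count of complements by cocycles, as in [LS, Chapter 1].

**Lemma 3.3.** *The number of groups $H$ with projections $(Y_p)$ and a given intersection $K=H\cap X$ is small.*

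*Proof.* The group $Y/X$ has at most $z^{\log_2z}$ subgroups. By (3.1) we may therefore fix $Q=HX/X$, and with it $HX$.

Since $X'\le K$, the subgroup $K$ is normal in $HX$, and $M=X/K$ is abelian. The group $H/K$ is a complement to $M$ in $HX/K$. The number of such complements is $|Z^1(Q,M)|$, the number of maps $c:Q\to M$ satisfying $c(gh)=c(g)+g\,c(h)$.

The $Q$-module $M$ is a quotient of $\bigoplus_pX_p/X_p'$. So it has a chain of submodules with one factor $M_p$ for each $p\mid m$, where $M_p$ is a quotient of $X_p/X_p'$. Since $Z^1(Q,-)$ is left exact,
$$|Z^1(Q,M)|\le\prod_p|Z^1(Q,M_p)|.$$

The kernel $Q_p$ of $Q\to Y_p/X_p$ has index at most $480$ and acts trivially on $M_p$. A cocycle $Q\to M_p$ is determined by its values on a transversal of $Q_p$ and by its restriction to $Q_p$, which is a homomorphism. By Lemma 1.2, $M_p$ is a product of at most $14$ cyclic groups. There are at most $|Q_p|\le z$ homomorphisms from $Q_p$ to any one cyclic group. Hence
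$$|Z^1(Q,M)|\le\prod_p\big(|M_p|^{480}z^{14}\big)\le|G|^{480}z^{14\omega},$$
which is small by (3.1). ∎

Let $f(N)$ be the maximum of $s_r(A)$ over all $r\ge1$ and all $A=\prod_i\mathbb Z/x_i\mathbb Z$ such that $r|A|\le N$ and no value occurs more than twice among the $x_i$.

**Proposition 3.4.** $\log C_n(\Gamma)\le\log f(nz)+o(\lambda(n))$.

*Proof.* By the preceding reductions, it remains to count the groups $B=K/X'\le T\times W$, where $K=H\cap X$.

The $W_p$ have pairwise coprime orders and are each generated by $14$ elements. So the abelian group $W$, and every subgroup of it, is generated by $14$ elements. As $B/(B\cap T)$ embeds in $W$, there are at most $|G|^{14}$ groups $B$ with a given $B\cap T$.

Let $A=\prod\mathbb Z/x_p\mathbb Z$, the product being over the primes with $T_p\ne1$. Since $x_p=p\pm1$, no value occurs more than twice. By Lemma 3.1(c), $A$ maps onto $T$, and
$$|A|\cdot|T:B\cap T|\le|G:X|\cdot|X:K|=|G:H|\cdot|H:K|\le nz.$$
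With $r=\lfloor nz/|A|\rfloor$, the number of choices for $B\cap T$ is thus at most $s_r(T)\le s_r(A)\le f(nz)$. ∎

## §4. Counting subgroups of products of cyclic groups

In this section $q$ runs over the prime powers greater than $1$. For $A=\prod_{i=1}^t\mathbb Z/x_i\mathbb Z$, put
$$a_q=\#\{i:\ q\mid x_i\},\qquad\text{so that}\qquad a_q\le t,\quad \log|A|=\sum_q\Lambda(q)a_q.$$
If $q=p^j$, then $a_q$ is the dimension over $\mathbb F_p$ of the $p$-torsion subgroup of $p^{j-1}A$. Hence the corresponding numbers $b_q$ of a subgroup $B\le A$ satisfy $0\le b_q\le a_q$. They determine $B$ up to isomorphism. So the subgroups of $A$ fall into at most $\prod_q(a_q+1)\le\prod_q2^{a_q}\le|A|$ isomorphism types.

The number of subgroups of each type is known exactly (see [Bu]), but a rough bound will do.

**Lemma 4.1.** *The number of subgroups of $A$ isomorphic to $B$ is at most*
$$|B|\exp\sum_q\Lambda(q)\,b_q(a_q-b_q).$$

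*Proof.* The number in question is at most $|\operatorname{Hom}(B,A)|/|\operatorname{Aut}B|$. There are $\gcd(x,y)$ homomorphisms $\mathbb Z/x\mathbb Z\to\mathbb Z/y\mathbb Z$, so
$$\log|\operatorname{Hom}(B,A)|=\sum_q\Lambda(q)a_qb_q,\qquad\log|\operatorname{End}B|=\sum_q\Lambda(q)b_q^2.$$
It is therefore enough to show that a uniformly random endomorphism $\sigma$ of $B$ is injective with probability at least $1/|B|$.

We may assume that $B$ is a $p$-group, with basis $g_1,\dots,g_k$ of orders $p^{j_1}\ge\dots\ge p^{j_k}>1$. Then $\sigma$ is injective exactly when the elements $p^{j_i-1}\sigma(g_i)$ are linearly independent over $\mathbb F_p$. These elements are independent random variables. The $i$th is uniform on the $p$-torsion of $p^{j_i-1}B$, a space of dimension at least $i$. So it avoids the span of its predecessors with probability at least $\frac12$. The required probability is thus at least $2^{-k}\ge1/|B|$. ∎

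*Proof of Theorem 2.* Let $B\le A$ have index at most $r$, and put
$$c_q=a_q-b_q,\qquad w_q=\Lambda(q)(Ra_q+c_q).$$
The weights $w_q$ are nonnegative, and
$$\sum_qw_q=R\log|A|+\log|A:B|\le\log n.\tag{4.1}$$
Since $\rho^2+2R\rho=R$, we have the identity
$$b_qc_q=\frac{\rho^2}{R}\,a_q(Ra_q+c_q)-(c_q-\rho a_q)^2.\tag{4.2}$$
Drop the square, apply Lemma 4.1, and sum over the at most $|A|\le n$ isomorphism types. This gives
$$\log s_r(A)\le2\log n+\frac{\rho^2}{R}\max_B\sum_qa_qw_q.\tag{4.3}$$

Fix $0<\varepsilon<1$, and call $q$ *essential* if $a_q>\varepsilon\ell(n)$. Since $a_p\ge a_{p^2}\ge\cdots$ for each prime $p$, the essential $q$ are exactly the prime powers dividing a certain positive integer $v$. By (4.1),
$$\sum_{q\nmid v}a_qw_q\le\varepsilon\lambda(n).\tag{4.4}$$

To estimate the sum over $q\mid v$, we may assume that $v>1$, and hence that $t>\varepsilon\ell(n)$. We have
$$\varepsilon\ell(n)\log v\le\sum_{q\mid v}\Lambda(q)a_q\le\log n.$$
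So $v\le(\log n)^{1/\varepsilon}$, and the divisor bound gives $\Delta:=d\,\tau(v)=(\log n)^{o(1)}$.

Put $y_i=x_i/\gcd(x_i,v)$. No value occurs more than $\Delta$ times among the $y_i$, so the $j$th smallest of them is at least $j/\Delta$. Therefore
$$\sum_{q\nmid v}\Lambda(q)a_q=\sum_{i=1}^t\log y_i\ge\log\frac{t!}{\Delta^t}\ge t\log\frac{t}{e\Delta}\ge(1-\varepsilon)\,t\log\log n,$$
once $n$ is large in terms of $\varepsilon$ and $d$. The inessential $q$ thus carry weight at least $(1-\varepsilon)Rt\log\log n$ in (4.1). Since $a_q\le t$, it follows that
$$\sum_{q\mid v}a_qw_q\le t\big(\log n-(1-\varepsilon)Rt\log\log n\big)\le\frac{\lambda(n)}{4R(1-\varepsilon)}.\tag{4.5}$$
The last step is the inequality $t(\alpha-\beta t)\le\alpha^2/(4\beta)$ for $\beta>0$.

Substituting (4.4) and (4.5) into (4.3), we get
$$\log s_r(A)\le2\log n+\frac{\rho^2}{R}\Big(\varepsilon+\frac1{4R(1-\varepsilon)}\Big)\lambda(n)$$
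for all $n\ge n_0(\varepsilon,d)$. As $\varepsilon$ is arbitrary, Theorem 2 follows. ∎

## §5. End of the proof of Theorem 1

Theorem 2 with $R=1$ and $d=2$ gives
$$\log f(N)\le\Big(\frac{3-2\sqrt2}{4}+o(1)\Big)\lambda(N).$$
By (3.1) we have $\lambda(nz)\sim\lambda(n)$. Proposition 3.4 now yields
$$\limsup_{n\to\infty}\frac{\log C_n(\Gamma)}{\lambda(n)}\le\frac{3-2\sqrt2}{4}.$$
Together with (2.1), this proves Theorem 1. ∎
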